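\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\def\BZ{\mathbb Z}\def\BQ{\mathbb Q}\def\BR{\mathbb R}\def\BC{\mathbb C}
\def\e{\mathbf e}\def\tq{\tilde q}\def\tx{\tilde x}\def\ty{\tilde y}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Res{\operatorname*{Res}}\def\diag{\operatorname{diag}}
\def\bZ{\mathbf Z}\def\bz{\mathbf z}\def\bj{\mathbf j}\def\mm{\mathsf m}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Quantum Modularity for $4_1(-1,2)$ by Shifting a Contour}
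\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wheeler showed that the Witten--Reshetikhin--Turaev invariant and the $\widehat Z$ series of the closed hyperbolic manifold $4_1(-1,2)$ belong to an $8\times8$ quantum modular form. We give a shorter proof, covering both half planes, the rationals and all of $\SL_2(\BZ)$. It rests on one lemma about shifting a contour, which is applied twice. It needs no factorisation of state integrals, no quadratic relations, no Appell--Lerch sums and no computer algebra.
\end{abstract}

\noindent\emph{Key words:} Faddeev quantum dilogarithm; $q$-difference equations; quantum modular forms; state integrals; Witten--Reshetikhin--Turaev invariants; $\widehat Z$ invariants

\tableofcontents

\section{Introduction}

This paper concerns two quantum invariants of $4_1(-1,2)$, the hyperbolic homology sphere given by $-1/2$ surgery on the figure-eight knot. The Witten--Reshetikhin--Turaev (WRT) invariant is a function on roots of unity, while the $\widehat Z$ invariant of Gukov--Manolescu~\cite{GM} is a series that converges in the unit disc. Neither is modular. Garoufalidis--Zagier~\cite{GZ:qser,GZ:RQMOD}, refining~\cite{Zagier}, found that such invariants of knots sit inside square matrices whose failure of modularity continues holomorphically across part of the real line. Wheeler~\cite[Theorems~1.1 and~4.8]{Wh} established the same behaviour for this closed manifold. Our purpose is to give a simpler proof of his result.

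\begin{Theorem}\label{thm:main}
There is an $8\times 8$ matrix valued quantum modular form, one entry of which is the WRT invariant of $4_1(-1,2)$, normalised by the factor $1-q$, on $\BQ$ and is $-q^{-1/2}\widehat Z(q)$ on the upper half plane.
\end{Theorem}

The matrix and its automorphy factor are given explicitly in Section~\ref{sec:qmod}, where they are also compared with those printed in~\cite{Wh}.

\subsection{The two invariants}

We start from the same formulae as~\cite{Wh}. Write $(x;q)_n=\prod_{j=0}^{n-1}(1-q^jx)$ and $(q)_n=(q;q)_n$, with $1/(q)_n=0$ for $n<0$. By Beliakova--Blanchet--L\^e~\cite{BBL}, the normalised WRT invariant is the case $m=0$ of
\begin{equation}\label{eq:wrt}
\Sha_m(q)=\sum_{0\le \ell\le k}(-1)^kq^{-k(k+1)/2+\ell(\ell+1)+mk}\frac{(q)_{2k+1}}{(q)_\ell\,(q)_{k-\ell}} .
\end{equation}
In Park's form~\cite{Park:inv}, the two variable series of the figure-eight knot is $\sum_{k\ge0}x^{k+1/2}/(q^{-k}x;q)_{2k+1}$. The surgery formula of~\cite{GM} replaces $x^{n+1/2}$ by $q^{3/8}\bigl(q^{2(n+3/4)^2}-q^{2(n+1/4)^2}\bigr)$. By the $q$-binomial theorem, the result is
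\begin{equation}\label{eq:zhat}
\widehat Z(q)=-q^{1/2}\sum_{k,j\ge0}q^{k(2k+1)+j(2j+1)+3jk}\bigl(1-q^{2k+2j+1}\bigr)\frac{(q)_{2k+j}}{(q)_{2k}\,(q)_j}.
\end{equation}

\subsection{Factorisation and quadratic relations}

The established route to such theorems has two steps. First a state integral is factorised, following Garoufalidis--Kashaev~\cite{GK:rat,GK:qser}, into a bilinear expression in two matrices of $q$-hypergeometric sums. Then quadratic relations convert one of the matrices into an inverse~\cite{AGL,GW,GZ:qser}. The trivial connection requires a further integral and sums of Appell--Lerch type~\cite{GGMW}. For $4_1(-1,2)$ this involves two double integrals, each factorised once for $q$-series and once at rationals, as well as a $7\times7$ gauge transformation and identities proved by $q$-holonomic algorithms~\cite[Section~5 and Appendix~C]{Wh}.

We know of no other proof for this manifold. In related work, Park~\cite{Park:skein} treats $\Sigma(2,3,7)$, Garoufalidis--Radchenko--Wheeler~\cite{GRW} construct the cocycles of one dimensional state integrals, and Kashaev--Mangazeev--Mari\~no~\cite{KMM} attach a different analytic function to $4_1(-1,2)$ for $0<q<1$.

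\subsection{Weights and their moments}

We regard each column of the matrix as a list of moments of a discrete weight on $\BC^\times$ that satisfies a $2\times2$ system of $q$-difference equations. Multiplication by a kernel built from the quantum dilogarithm turns a weight at $\tau$ into a weight at $-1/\tau$, point by point. Lemma~\ref{lem:shift} expresses the moments of the new weight as linear combinations of the old moments, and the coefficients are integrals that are holomorphic in $\tau$. This is already the transformation law, so no inverse matrix has to be identified. The lemma holds equally for rational and non-real $\tau$, and the WRT invariant is then recognised by a uniqueness property.

Several ingredients are borrowed. The sums and the integrand are those of~\cite{Wh}. Comparing an integral with its translate goes back at least to Mordell~\cite{Mordell} and is central to~\cite{GK:rat}. The divided difference in Lemma~\ref{lem:shift} is the device that gives the difference equation for the Stieltjes transform of a semiclassical weight (see, for example,~\cite{DM}), and it resembles the matrix of binomial coefficients in the cocycles of~\cite{GRW}. The reduction from $\SL_2(\BZ)$ to one generator is as in~\cite[Theorem~1.2]{GW}. Beyond~\eqref{eq:wrt} and~\eqref{eq:zhat}, we quote only classical identities of Euler and Watson, the transformation law of $E_2$, and the standard facts about the quantum dilogarithm listed in Appendix~\ref{app}.

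Throughout, $\e(z)=\exp(2\pi{\rm i}z)$, $q=\e(\tau)$ and $q^k=\e(k\tau)$. A tilde indicates that $\tau$ has been replaced by $-1/\tau$.

\section{The $q$-difference equation of $4_1(-1,2)$}

In this section we introduce the system and construct eight solutions of it for every $\tau$ that is non-real or rational.

\subsection{A system of rank two}

Let
\[
B(x)=\begin{pmatrix}1+x^2&-x\\1-x&-x(1-x)\end{pmatrix},\qquad A(x)=qx^{-4}(1+x)(1-qx^2)B(x).
\]
Since $\det B(x)=-x^3(1-x)$, we have, as $x\to0$ or $x\to\infty$,
\begin{equation}\label{eq:Ainv}
A(x)^{-1}=\frac{x}{q(1-x^2)(1-qx^2)}\begin{pmatrix}x(1-x)&-x\\1-x&-1-x^2\end{pmatrix}=O\bigl(\min(|x|,|x|^{-1})\bigr).
\end{equation}
Let $\delta$ be the indicator function of $\{1\}$.

\begin{Definition}
A \emph{weight} with \emph{defect} $\Delta\in\BC$ is a function $\mu=(\mu_0,\mu_1)^{\mathsf T}\colon\BC^\times\to\BC^2$ whose moments $\mm_n(\mu)=\sum_xx^n\mu(x)$, $n\in\BZ$, converge absolutely and which satisfies
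\begin{equation}\label{eq:E}
A(x)\mu(x)=\mu(x/q)+q\Delta\,\delta(x)\tbinom10 .
\end{equation}
We put $\beta(x)=(1-qx^2)\mu_0(x)$ and
\[
Z_m(\mu)=\sum_x(qx)^{-m}\beta(x),\qquad \bz_m(\mu)=\bigl(\Delta,Z_m(\mu),\dots,Z_{m+6}(\mu)\bigr)^{\mathsf T}.
\]
\end{Definition}

\begin{Lemma}\label{lem:moments}
For $m,n\in\BZ$ there is a $2\times8$ matrix over $\BZ[q^{\pm1}]$ that sends $\bz_m(\mu)$ to $\mm_n(\mu)$ for every weight $\mu$.
\end{Lemma}

\begin{proof}
Multiply~\eqref{eq:E} by the row $(1-x,-1)$ and replace $x$ by $qx$. This gives
\begin{equation}\label{eq:mu1}
\mu_1(x)=(1-qx)\mu_0(x)-q^{-1}x^{-2}(1-q^2x^2)\beta(qx).
\end{equation}
The first row of~\eqref{eq:E} then becomes
\begin{equation}\label{eq:mu0}
\mu_0(x/q)=\frac{1+x}{x^5}\Bigl(qx\bigl(1-x+(1+q)x^2\bigr)\beta(x)+(1-qx^2)(1-q^2x^2)\beta(qx)\Bigr)-q\Delta\,\delta(x).
\end{equation}
These two equations express every moment through $\Delta$ and finitely many $Z_j$. Now multiply~\eqref{eq:mu0} by $(1-x^2/q)x^{-m-2}$ and sum over $x$. The left side gives $Z_{m+2}$. On the right we use $\sum_x x^{-j}\beta(x)=q^jZ_j$ and $\sum_x x^{-j}\beta(qx)=q^{2j}Z_j$. We obtain a recursion over $\BZ[q^{\pm1}]$,
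\begin{equation}\label{eq:rec}
q^{2m+2}Z_m+\dots-q^{2m+14}Z_{m+7}=(1-q)\Delta ,
\end{equation}
whose outer coefficients are units. So $\Delta$ and seven consecutive $Z_j$ generate the rest.
\end{proof}

Equation~\eqref{eq:rec} is the seventh order recursion of~\cite[Section~2.2]{Wh}.

\subsection{The WRT invariant}

\begin{Proposition}\label{prop:wrt}
Let $q$ be a root of unity of order $M$. There is exactly one weight $\mu^{(0)}$ with defect $1$ supported on $\{x^M=1\}$, and $Z_m(\mu^{(0)})=\Sha_m(q)$.
\end{Proposition}

\begin{proof}
The matrix $A$ vanishes at an $M$-th root of unity, namely $-1$ for even $M$ and $q^{(M-1)/2}$ for odd $M$. Hence a weight with defect $0$ supported on $\{x^M=1\}$ vanishes at one point of this set, and then by~\eqref{eq:E} at all of them. This proves uniqueness.

For existence, let $\mathbf a_0=-q\binom10$ and $\mathbf a_k=A(q^{-k})\mathbf a_{k-1}$, so that $\mathbf a_k=0$ for $k\ge M$. Then $\mu^{(0)}(x)=\sum_{k\ge0}\mathbf a_k\,\delta(q^{k+1}x)$ satisfies~\eqref{eq:E} with $\Delta=1$. It has $Z_m=\sum_ka_kq^{mk}$, where $a_k$ is the first entry of $(1-q^{-2k-1})\mathbf a_k$.

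Each $a_k$ is a Laurent polynomial in $q$, so we may compute it for $0<|q|<1$. There the points $q^{-k-1}$ are distinct and~\eqref{eq:mu0} still holds pointwise. Write $a_k=(-1)^kq^{-k(k+1)/2}(q)_{2k+1}s_k$. At $x=q^{-k}$, equation~\eqref{eq:mu0} reads
\[
(1-q^k)s_k=(1+q-q^k+q^{2k})s_{k-1}-qs_{k-2},\qquad s_0=1,\quad s_{-1}=0 .
\]
For $G(t)=(t;q)_\infty\sum_ks_kt^k$ this says $G(t)-G(qt)=q^2t\,G(q^2t)$, so $G(t)=\sum_\ell q^{\ell(\ell+1)}t^\ell/(q)_\ell$. Euler's expansion of $1/(t;q)_\infty$ gives $s_k=\sum_\ell q^{\ell(\ell+1)}/\bigl((q)_\ell(q)_{k-\ell}\bigr)$, in agreement with~\eqref{eq:wrt}.
\end{proof}

\subsection{The $q$-series}\label{sec:qser}

The matrix $B$ comes from scalar equations. Suppose that functions $\nu_x(y)$ satisfy
\begin{equation}\label{eq:nu}
qx\,\nu_x(y/q)=(1-y)(1-xy)\nu_x(y),\qquad y\,\nu_{x/q}(y)=(1-xy)\nu_x(y).
\end{equation}
Where they converge, the moments $h_n(x)=\sum_yy^n\nu_x(y)$ then satisfy
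\begin{equation}\label{eq:hn}
(1-q^{n+1}x)h_n(x)=(1+x)h_{n+1}(x)-xh_{n+2}(x)
\end{equation}
and $h_{n+1}(x/q)=h_n(x)-xh_{n+1}(x)$. Eliminating $h_{-1}$, we find for $h=(h_0,h_1)^{\mathsf T}$ that
\begin{equation}\label{eq:h}
(1-x)h(x/q)=B(x)h(x).
\end{equation}

Let $\tau\notin\BR$, and put
\[
\ang{x}_q=\begin{cases}(qx;q)_\infty&\text{if }|q|<1,\\ (x;q^{-1})_\infty^{-1}&\text{if }|q|>1,\end{cases}
\qquad
\eta=\begin{cases}(q;q)_\infty&\text{if }|q|<1,\\ (q^{-1};q^{-1})_\infty^{-1}&\text{if }|q|>1.\end{cases}
\]
In both cases $\ang{x/q}_q=(1-x)\ang x_q$. Define two functions, zero except at the points shown, by
\[
\nu_x(q^j)=\frac{(qx)^j\ang{q^jx}_q}{(q)_j},\qquad \nu'_x(q^j/x)=\frac{(qx)^j\ang{q^j/x}_q}{x\,(q)_j},\qquad j\in\BZ .
\]
The first satisfies~\eqref{eq:nu}. So does the second, with an extra factor $qx^{-2}$ on the right of the second equation. Their moments are
\[
u_n(x)=\sum_{j\ge0}\frac{(q^{n+1}x)^j}{(q)_j}\ang{q^jx}_q,\qquad v_n(x)=x^{-n-1}\sum_{j\ge0}\frac{(q^{n+1}x)^j}{(q)_j}\ang{q^j/x}_q .
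\]
If $|q|<1$ these converge for $|q^{n+1}x|<1$. If $|q|>1$ they are meromorphic on $\BC^\times$, with at most simple poles on $q^\BZ$. Both satisfy~\eqref{eq:hn}, and the vectors $u=(u_0,u_1)^{\mathsf T}$, $v=(v_0,v_1)^{\mathsf T}$ satisfy
\begin{equation}\label{eq:uv}
(1-x)u(x/q)=B(x)u(x),\qquad (1-x)v(x/q)=qx^{-2}B(x)v(x).
\end{equation}
By~\eqref{eq:hn}, the quantity $x^n\ang{q^nx}_q(u_nv_{n+1}-u_{n+1}v_n)$ does not depend on $n$. Letting $q^n\to0$ gives
\begin{equation}\label{eq:wronsk}
\det(u,v)=x^{-2}(1-x)\ang{1/x}_q .
\end{equation}

Now take a \emph{base point} $x_0\in\{1,q^{-1/2},-1,-q^{-1/2}\}$ and an \emph{initial vector} $p=(p_0,p_1)^{\mathsf T}$. Equation~\eqref{eq:h} has a unique solution $h$ on $x_0q^{\BZ_{\ge0}}$ with $h(x_0)=p$. For $x=\pm q^k$ in this set, where $k\in\frac12\BZ$ and $k\ge-\frac12$, put
\begin{equation}\label{eq:mu}
\mu(x)=\eta\,\frac{q^{k(2k+1)}}{(q)_{2k+1}}\,h(x),
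\end{equation}
and let $\mu$ vanish elsewhere. Then~\eqref{eq:E} holds for $x\neq x_0$, and the moments converge locally uniformly in $\tau$ by~\eqref{eq:Ainv}. If $x_0\ne1$ then $A(x_0)=0$, so $\mu$ is a weight with defect $0$. If $x_0=1$ it is a weight with defect $2\eta(2p_0-p_1)$.

We define $\mu^{(2)},\mu^{(3)},\mu^{(4)}$ by taking $x_0=q^{-1/2},-1,-q^{-1/2}$ and $h=u$. We define $\mu^{(5)},\mu^{(6)},\mu^{(7)}$ by taking the same base points and $h(\pm q^k)=\pm q^{-k^2}v(\pm q^k)$. The last two weights have $x_0=1$ and the following initial vectors, where $u,v$ are evaluated at $x=e^\ve$ and $\ve\to0$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&|q|<1&|q|>1\\\hline
\mu^{(0)}&u(1)&-\lim\ve^{-1}\bigl(u+e^{-2E_2(q)\ve^2}v\bigr)\\
\mu^{(1)}&\lim\ve^{-1}(v-u)&-\lim\ve u
\end{array}
\]
Here $E_2(q)=-\frac1{24}+\sum_{n\ge1}nq^n/(1-q^n)$ for $|q|<1$, and $E_2(q^{-1})=-E_2(q)$. In both half planes
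\begin{equation}\label{eq:E2}
E_2(\tq)=\tau^2E_2(q)-\frac{\tau}{4\pi{\rm i}} .
\end{equation}

\begin{Lemma}\label{lem:defect}
These limits exist, $\mu^{(0)}$ has defect $2$, and $\mu^{(1)}$ has defect $0$.
\end{Lemma}

\begin{proof}
If $p$ is the limit of a combination $h$ of $u$ and $v$, then $2p_0-p_1=\lim(1-x)h_{-1}(x)$ by~\eqref{eq:hn}.

Let $|q|<1$ and $x\uparrow1$. As $\ang{q^jx}_q/(q)_j=\eta^{-1}+O(q^j)$, we have $(1-x)u_{-1}\to\eta^{-1}$. The $j$-th term of $v_{-1}-u_{-1}$ is $O(q^j)$ and vanishes at $x=1$, so $v_{-1}-u_{-1}\to0$. This gives both defects.

Let $|q|>1$. The claims for $\mu^{(1)}$ hold because the poles are simple. Write $\ang{q^je^\ve}_q=r_j/\ve+r_j'+O(\ve)$, where $r_j=-\eta/(q)_j$. Then $u_n+v_n$ is regular at $x=1$, and
\[
\eta\,(u_n+v_n)(1)=-\sum_{j\ge0}q^{(n+1)j}r_j\bigl(2r'_j+(n+1)r_j\bigr)=-\sum_{j\ge0}\Res_{y=q^j}y^n\ang y_q^2\,{\rm d}y=\Res_{y=0}y^n\ang y_q^2\,{\rm d}y .
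\]
The last step holds because $\ang y_q$ decays faster than any power on the circles $|y|=|q|^{j+1/2}$. For $n=0,1$ the result is $0$, so the limit defining $\mu^{(0)}$ exists. For $n=-1$ it is $1$, so the defect is $2$.
\end{proof}

\subsection{The $\widehat Z$ series}

\begin{Proposition}\label{prop:zhat}
For $|q|<1$ we have $\widehat Z(q)=-q^{1/2}Z_0(\mu^{(0)})$.
\end{Proposition}

\begin{proof}
Letting $b,c,e,n\to\infty$ in Watson's transformation~\cite[(III.18)]{GR} gives
\[
\sum_{j\ge0}\frac{(1-aq^{2j})(a;q)_j(d;q)_j}{(q)_j(aq/d;q)_j}\,q^{2j^2}\Bigl(\frac{a^2}{d}\Bigr)^j=\frac{(a;q)_\infty}{(aq/d;q)_\infty}\sum_{j\ge0}\frac{(d;q)_j}{(q)_j}\,q^{j(j+1)/2}\Bigl(-\frac ad\Bigr)^j .
\]
With $a=qx^2$ and $d=qx$, this is the first equality in
\[
\sum_{j\ge0}\frac{q^{j(2j+1)}x^{3j}(1-q^{2j+1}x^2)}{(q)_j\ang{q^jx^2}_q}=\sum_{j\ge0}\frac{q^{j(j+1)/2}(-x)^j}{(q)_j\ang{q^jx}_q}=u_0(x).
\]
For the second, expand $1/\ang{q^jx}_q=\sum_\ell(q^{j+1}x)^\ell/(q)_\ell$ and sum over $j$ by Euler's identity. Taking $x=q^k$ turns the sum in~\eqref{eq:zhat} into $\sum_k\eta\,q^{k(2k+1)}u_0(q^k)/(q)_{2k}$, which is $Z_0(\mu^{(0)})$.
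\end{proof}

\subsection{The non-abelian connections at roots of unity}\label{sec:roots}

Consider the equations
\begin{equation}\label{eq:glue}
(1-Y)(1-XY)=X,\qquad (1-X^2)^2(1-XY)=X^4Y .
\end{equation}
With $D=X^3+(1-X^2)^2$, the second is solved by $Y=(1-X^2)^2/(XD)$, and the first becomes
\[
0=D^2-X^2D+X(1-X^2)^2=(X-1)\bigl(X^7+3X^6-X^5-5X^4+3X^3+3X^2-2X-1\bigr).
\]
Modulo $2$ the last factor is $X^2(X^3+1)(X^2+X+1)+1$, which is coprime to its derivative $X^2(X^2+X+1)^2$. So it has seven distinct roots. None is $0$ or $\pm1$, and hence $D\ne0$ at each. We get seven solutions $(X,Y)$ with distinct $X$, and for each of them $X^2,Y,XY\notin\{0,1\}$. For each, fix $\xi_1,\xi_2$ with $\e(\xi_1)=X$ and $\e(\xi_2)=Y$.

Let $q$ have order $M$. For $\Im\xi>0$ define, with principal branches,
\begin{equation}\label{eq:cyc}
[\xi]_q=\prod_{j=1}^{M}\bigl(1-q^j\e(\xi/M)\bigr)^{\frac12-\frac jM},\qquad
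\mathcal R(\xi)=\frac{\mathrm{Li}_2(\e(\xi))}{(2\pi{\rm i})^2}+\frac{\xi\log(1-\e(\xi))}{2\pi{\rm i}} .
\end{equation}
Continue both functions to the plane cut along parallel rays running from the integers into the lower half plane. The direction is fixed once, so that the rays miss all the points $2\xi_1$, $\xi_2$, $\xi_1+\xi_2$. At roots of unity we set $\eta=\sqrt M\prod_{j=1}^{M-1}(1-q^j)^{1/2-j/M}$.

Define $\omega$ on $\{x^M=X,\ y^M=Y\}$ by the relations
\begin{equation}\label{eq:omega}
\begin{aligned}
qx\,\omega(x,y/q)&=(1-y)(1-xy)\,\omega(x,y),\\
x^4y\,\omega(x/q,y)&=q(1-x^2)(1-qx^2)(1-xy)\,\omega(x,y)
\end{aligned}
\end{equation}
and the normalisation
\begin{equation}\label{eq:norm}
\omega(x,y)=\frac{xy\,[2\xi_1]_q[\xi_2]_q[\xi_1+\xi_2]_q}{\sqrt M\,\eta\,(1-qx^2)}\qquad\text{at}\quad (x,y)=\bigl(\e(\xi_1/M),\e(\xi_2/M)\bigr).
\end{equation}
This is consistent, because the two relations commute and each has period $M$ by~\eqref{eq:glue}. The computation that gave~\eqref{eq:h} shows that $\mu(x)=\sum_y\omega(x,y)\binom1y$ is a weight with defect $0$. It is non-zero, since otherwise~\eqref{eq:hn} would force $\sum_yy^n\omega(x,y)=0$ for all $n\ge0$. We call these seven weights $\mu^{(1)},\dots,\mu^{(7)}$, and write $V_1,\dots,V_7$ for the corresponding values of
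\[
V=\mathcal R(2\xi_1)+\mathcal R(\xi_2)+\mathcal R(\xi_1+\xi_2)-2\xi_1^2-\xi_1\xi_2+\tfrac1{24}.
\]

\section{Quantum modularity}\label{sec:qmod}

We now assemble the matrix and state the precise form of Theorem~\ref{thm:main}. Fix $m\in\BZ$. For $\tau$ non-real or rational, let $\bZ(\tau)$ be the matrix with columns $\bz_m(\mu^{(0)}),\dots,\bz_m(\mu^{(7)})$. It is holomorphic on $\BC\smallsetminus\BR$.

\begin{Lemma}\label{lem:inv}
The matrix $\bZ(\tau)$ is invertible.
\end{Lemma}

\begin{proof}
The eight weights are linearly independent. At rationals they are non-zero and have disjoint supports. Otherwise they form four pairs with disjoint supports, and the initial vectors in each pair are independent by~\eqref{eq:wronsk}. For the pair at $x_0=1$, note that $\det(u,v)$ has a simple zero there if $|q|<1$, and is finite and non-zero there if $|q|>1$.

If a combination $\mu$ of the weights has $\bz_m(\mu)=0$, then all its moments vanish by Lemma~\ref{lem:moments}. So the meromorphic function $\sum_x\mu(x)/(t-x)$ of $t\in\BC^\times$ vanishes near $\infty$ if $|q|\le1$, and near $0$ if $|q|>1$. Its residues $\mu(x)$ are therefore zero.
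\end{proof}

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and put
\[
\Pi(S)=I_2\oplus\left(\begin{smallmatrix}0&-1&0\\-1&0&0\\0&0&1\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}0&1&0\\1&0&0\\0&0&-1\end{smallmatrix}\right),\qquad
\Pi(T)=I_2\oplus\left(\begin{smallmatrix}0&0&1\\0&1&0\\1&0&0\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}0&0&{\rm i}\\0&1&0\\{\rm i}&0&0\end{smallmatrix}\right).
\]
As $\Pi(S)^2=(\Pi(T)\Pi(S))^3=I$, these define an anti-homomorphism $\Pi$ on $\mathrm{PSL}_2(\BZ)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BZ)$ and $\zeta=c\tau+d\neq0$, let
\[
\bj_\gamma(\tau)=\begin{cases}
\Pi(\gamma)\diag(1,\zeta,1,\dots,1)&\text{if }\Im\tau>0,\\
\Pi(\gamma)\diag(1,\zeta^{-2},\zeta^{-1},\dots,\zeta^{-1})&\text{if }\Im\tau<0,\\
\diag\bigl(1,|\zeta|^{-1/2}\e(-\lambda_\gamma(\tau)V_1),\dots,|\zeta|^{-1/2}\e(-\lambda_\gamma(\tau)V_7)\bigr)&\text{if }\tau\in\BQ.
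\end{cases}
\]
Here $\lambda_\gamma(N/M)=c/\bigl(M(cN+dM)\bigr)$, for coprime $N,M$, is the additive cocycle of~\cite{GZ:RQMOD}. In all three cases $\bj_{\gamma\gamma'}(\tau)=\bj_{\gamma'}(\tau)\,\bj_\gamma(\gamma'\tau)$. Let $\BC_\gamma=\{\tau\mid c\tau+d\notin\BR_{\le0}\}$ if $c\ne0$, and $\BC_\gamma=\BC\smallsetminus\BR$ if $c=0$.

\begin{Theorem}\label{thm:precise}
The function $\bZ$ is a matrix valued quantum modular form with automorphy factor $\bj$. That is, for every $\gamma\in\SL_2(\BZ)$ the function
\[
\Omega_\gamma(\tau)=\bZ(\gamma\tau)\,\bj_\gamma(\tau)^{-1}\,\bZ(\tau)^{-1}
\]
extends from the non-real and rational points of $\BC_\gamma$ to a holomorphic map $\BC_\gamma\to\GL_8(\BC)$.
\end{Theorem}

With $m=0$, Propositions~\ref{prop:wrt} and~\ref{prop:zhat} show that this implies Theorem~\ref{thm:main}.

Theorem~\ref{thm:precise} is~\cite[Theorem~4.8]{Wh}. The following dictionary is not used in the proof. Our columns are the series called $Z^{(1)},Z^{(2)}$ there if $|q|<1$, or $Z^{(3)},Z^{(1)}$ if $|q|>1$, followed by $Z^{(4)},\dots,Z^{(9)}$. At rationals they are the functions $\Sha^{(j)}$ up to constant factors and the choice of branches, and $(2\pi{\rm i})^2V$ is the expression for the complex volumes in~\cite[Appendix~C.1]{Wh}. We depart from the printed statement in three small ways.
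\begin{itemize}\itemsep0pt
\item We use the row of defects in place of the row $Z_{m+7}$, as does the proof in~\cite[Section~5.3]{Wh}. By~\eqref{eq:rec} the two versions are equivalent for $q\ne1$, and only this one is invertible at $q=1$.
\item The printed automorphy factor omits the signs and the factors ${\rm i}$ in $\Pi$. The signs do appear in~\cite[Conjecture~6.1]{Wh}.
\item We read $\Sha_m^{(j)}$, $j\geq1$, with an extra factor $q^{-m}$, and we give the last double sum in $Z^{(3)}$ the minus sign that it has in~\cite[Appendix~C.2]{Wh}.
\end{itemize}

\section{The state integrals}

This section proves Theorem~\ref{thm:precise}. Until the last subsection we assume $\Re\tau>0$. We write $x=\e(z)$, $\tx=\e(z/\tau)$, $y=\e(w)$, $\ty=\e(w/\tau)$, and use the quantum dilogarithm $\Psi$ of Appendix~\ref{app}.

\subsection{Shifting a contour}\label{sec:shift}

Define real coordinates by $z/\sqrt\tau=\rho(z)+{\rm i}\sigma(z)$, where $|\arg\sqrt\tau|<\pi/4$. The words left, right and vertical refer to these coordinates. We have $\rho(1),\rho(\tau)>0$ and
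\[
|\e(zw/\tau)|=\exp\bigl(-2\pi\rho(z)\sigma(w)-2\pi\sigma(z)\rho(w)\bigr).
\]
In particular, $|x|\asymp e^{-2\pi\rho(\tau)\sigma(z)}$ and $|\tx|\asymp e^{-2\pi\rho(1)\sigma(z)}$ on vertical strips.

A \emph{contour} $C$ is a graph $\rho=\phi(\sigma)$, oriented upwards, where $\phi$ is piecewise linear with slopes in $[-1,1]$ and is constant near each of $\pm\infty$. Subtracting a positive multiple of $1$ or of $\tau$ moves $C$ strictly to its left. So the region $\Sigma$ between $C-\tau$ and $C$ is a fundamental domain for $z\mapsto z+\tau$.

\begin{Lemma}\label{lem:shift}
Let $\mathcal A(x)=\sum_{i=i_-}^{i_+}\mathcal A_ix^i$ be a square matrix, where $i_-\le0<i_+$. Let $\mathcal F$ be a matrix function, holomorphic within a fixed distance of $\Sigma$, such that $x^i\mathcal F(z)$ decays exponentially there for $i_-<i\le i_+$. Let $\mu$ be a vector function on $\BC^\times$ with $\sum_t|t^i\mu(t)|<\infty$ for $i_--1\le i<i_+$. Suppose that, for some vector $\mathbf d$,
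\[
\mathcal F(z)=\mathcal F(z-\tau)\mathcal A(x)\quad\text{on }C,\qquad \mathcal A(t)\mu(t)=\mu(t/q)+\delta(t)\mathbf d ,
\]
and that $\e(C)$ avoids $1$ and the $q$-orbits meeting the support of $\mu$. Then
\[
\sum_{z\in\Sigma}\mathcal F(z)\mu(x)=\sum_tP(t)\mu(t)+J(1)\mathbf d ,
\]
where
\[
P(t)=\int_C\mathcal F(z-\tau)\frac{\mathcal A(x)-\mathcal A(t)}{x-t}\,x\,{\rm d}z,\qquad J(t)=\int_C\mathcal F(z-\tau)\frac{x\,{\rm d}z}{x-t}.
\]
\end{Lemma}

\begin{proof}
For $t$ in one of these orbits, the residue theorem gives
\[
\sum_{z\in\Sigma,\ \e(z)=t}\mathcal F(z)=\Bigl(\int_C-\int_{C-\tau}\Bigr)\mathcal F(z)\frac{x\,{\rm d}z}{x-t}=P(t)+J(t)\mathcal A(t)-J(qt).
\]
Multiply by $\mu(t)$ and sum over $t$. The last two terms give $J(1)\mathbf d+\sum_tJ(t)\mu(t/q)-\sum_tJ(qt)\mu(t)$, and the two sums cancel provided they converge absolutely.

They do, because $J(t)=O(1/|t|)$. Indeed, the poles of $t/(x-t)$ form one coset of $\BZ$, and at a fixed distance from them this function is bounded independently of $t$. We can arrange such a distance by translating $C$ slightly away from the nearest pole, which does not change $J(t)$.
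\end{proof}

The point is that $P$ is a Laurent polynomial, so only $\mathbf d$ and finitely many moments of $\mu$ occur on the right. The condition on $\e(C)$ can always be met by an arbitrarily small translation of $C$, which we make without further comment.

\subsection{The inner integral}

For $\rho(z)<\rho(1)$, let
\[
f(z,w)=\frac{\Psi(w)\Psi(w+z)}{\Psi(0)}\,\e\Bigl(-\frac{w(z+\tau-1)}{\tau}\Bigr).
\]
By~\eqref{eq:fe}, we have $f(z,w)=f(z,w-\tau)\,(1-y)(1-xy)/(qx)$. Let $C_z$ be the contour in the $w$-plane that equals $\rho=1+|\rho(z)|$ for $\sigma\ge-|\sigma(z)|$, runs down and to the left with slope $1$ until it reaches $\rho=-L$, and is then vertical. Here $L$ is a large constant. Since $0$ and $-z$ lie to the left of $C_z$, all poles of $\Psi(w)$ and $\Psi(w+z)$ lie to the left of $C_z-\tau$. Define the $2\times2$ matrix
\[
H(z)=\frac1{qx}\int_{C_z}f(z,w-\tau)\binom1{\ty}\bigl(xy-1-x,\ \ x\bigr)\,y\,{\rm d}w .
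\]
Below, $K$ denotes constants that are locally uniform in $\tau$.

\begin{Lemma}\label{lem:H}
The matrix $H$ is holomorphic in $(z,\tau)$, and it is $O(e^{K|\sigma(z)|})$ on closed vertical strips in $\rho(z)<\rho(1)$. If $\nu$ satisfies the first equation of~\eqref{eq:nu} and $\sum_y|y^n\nu(y)|<\infty$ for $n=0,\pm1$, then
\begin{equation}\label{eq:inner}
H(z)\sum_y\nu(y)\binom1y=\sum_{w\in\Sigma_z}f(z,w)\nu(y)\binom1\ty ,
\end{equation}
where $\Sigma_z$ is the region between $C_z-\tau$ and $C_z$.
\end{Lemma}

\begin{proof}
Let $z$ lie in such a strip and let $w$ be near $\Sigma_z$. If $\sigma(w)\ge-|\sigma(z)|$, then~\eqref{eq:bound} gives
\[
|y\,f(z,w)|\le Ke^{K|\sigma(z)|}e^{-2\pi\rho(1-z)\sigma(w)} .
\]
If $\sigma(w)\le-|\sigma(z)|$, the Gaussian bound in~\eqref{eq:bound} applies to both factors. With $\alpha=(\tau-1)/2$ we have
\[
\tfrac12(w+\alpha)^2+\tfrac12(w+z+\alpha)^2-w(z+2\alpha)=w^2+\tfrac12\alpha^2+\tfrac12(z+\alpha)^2,
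\]
so $|f(z,w)|\le Ke^{K|\sigma(z)|}e^{4\pi\rho(w)|\sigma(w)|}$ there. Hence, for large $L$, there is $\epsilon>0$ such that
\[
|y^i\ty^nf(z,w)|\le Ke^{K|\sigma(z)|-\epsilon|\sigma(w)|},\qquad i=1,2,\quad n=0,1 .
\]
This gives the bound on $H$. It also gives holomorphy, since by Cauchy's theorem $C_z/\sqrt\tau$ can be kept fixed while $(z,\tau)$ varies slightly. Finally, apply Lemma~\ref{lem:shift} in the variable $w$, with $\mathcal F=f\binom1\ty$, $\mathcal A(y)=(1-y)(1-xy)/(qx)$ and $\mathbf d=0$. Then $P(t)=H(z)\binom1t$, which gives~\eqref{eq:inner}.
\end{proof}

\begin{Lemma}\label{lem:Huv}
For $\tau\notin\BR$ we have, wherever both sides are defined,
\begin{equation}\label{eq:Huv}
H(z)u(x)=\tilde u(\tx),\qquad H(z)v(x)=\e(z^2/\tau)\,\tilde v(\tx).
\end{equation}
For all $\tau$ with $\Re\tau>0$ we have
\begin{equation}\label{eq:Hfe}
(1-x)H(z)=H(z-\tau)B(x),\qquad (1-\tx)H(z+1)=B(\tx)H(z).
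\end{equation}
\end{Lemma}

\begin{proof}
By analytic continuation, we may take $z\notin\BZ+\tau\BZ$ with $\sigma(z)$ so large that $|x|,|\tx|<1$. Apply~\eqref{eq:inner} to $\nu_x$. The relevant points are $w=j\tau-j'$ with $j,j'\in\BZ$, and $\Sigma_z$ contains exactly one for each $j'$. At such a point the exponential in $f$ equals $(qx)^{-j}(\tq\tx)^{j'}$, so~\eqref{eq:prod} and~\eqref{eq:lattice} give $f(z,w)\nu_x(y)=\tilde\nu_{\tx}(\ty)$. In the same way, $f(z,w)\nu'_x(y)=\e(z^2/\tau)\tilde\nu'_{\tx}(\ty)$ at $w=j\tau-j'-z$. This proves~\eqref{eq:Huv}.

As $u$ and $v$ are generically independent, \eqref{eq:uv} and~\eqref{eq:Huv} imply~\eqref{eq:Hfe} for $\tau\notin\BR$. The case of real $\tau$ follows by continuity.
\end{proof}

\subsection{The outer integral}

Let
\[
g(z)=\Psi(2z+\tau-1)\,\e\Bigl(-\frac{z(2z+\tau-1)}\tau\Bigr),\qquad F(z)=g(z)H(z).
\]
By~\eqref{eq:fe} we have $g(z)=qx^{-4}(1-x^2)(1-qx^2)g(z-\tau)$. With~\eqref{eq:Hfe}, this gives
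\begin{equation}\label{eq:F}
F(z)=F(z-\tau)A(x).
\end{equation}
From now on $C$ is the contour with $\phi(\sigma)=\max\bigl(\rho(\frac34)-|\sigma-\sigma(\frac34)|,\,-L'\bigr)$ for a large $L'$. It lies in $\rho(z)<\rho(1)$ and meets $\BR$ only at $\frac34$. The poles of $g$ lie in $\frac12-\tau-\BR_{\ge0}-\tau\BR_{\ge0}$, to the left of $C-\tau$. So $F$ is holomorphic near $\Sigma$. For a weight $\mu$, define a function $\mu^\vee$ on $\BC^\times$ by
\[
\mu^\vee(\tx)=F(z)\mu(x),\qquad z\in\Sigma .
\]

\begin{Proposition}\label{prop:outer}
For each $n\in\BZ$ there is a $2\times8$ matrix $\Omega^{(n)}(\tau)$, holomorphic for $\Re\tau>0$, such that $\mm_n(\mu^\vee)=\Omega^{(n)}(\tau)\,\bz_m(\mu)$ for every weight $\mu$ and all large $L'$.
\end{Proposition}

\begin{proof}
On the strip $\rho(\frac34-\tau)\le\rho(z)\le\rho(\frac34)$ we have $F=O(e^{K|\sigma|})$ as $|\sigma|\to\infty$, by Lemma~\ref{lem:H} and~\eqref{eq:bound}. By~\eqref{eq:F} and~\eqref{eq:Ainv}, each translation by $-\tau$ improves this bound by a factor $e^{-2\pi\rho(\tau)|\sigma|}$. So, by taking $L'$ large, we can make $F$ decay near $\Sigma$ at any prescribed exponential rate, locally uniformly in $\tau$.

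Lemma~\ref{lem:shift} therefore applies with $\mathcal F=\tx^nF$, $\mathcal A=A$ and $\mathbf d=q\Delta\binom10$. The coefficients of $P$ and the matrix $J(1)$ are holomorphic in $\tau$. By Cauchy's theorem they are unchanged if $L'$ is increased or $C$ is moved slightly. It remains to express the moments of $\mu$ through $\bz_m(\mu)$ by Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Transforming the $q$-series}

\begin{Lemma}\label{lem:nonreal}
For $\tau\notin\BR$ we have
\begin{equation}\label{eq:transform}
\bigl(\mu^{(0)\vee},\dots,\mu^{(7)\vee}\bigr)=\bigl(\tilde\mu^{(0)},\dots,\tilde\mu^{(7)}\bigr)\,\bj_S(\tau)^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mu$ be the weight~\eqref{eq:mu} with initial vector $p$ and base point $\e(z_0)$, where $z_0=k_0\tau-k_0'$ and $k_0,k'_0\in\{0,-\frac12\}$. Only the points $z=k\tau-k'$ with $k-k_0,\,k'-k'_0\in\BZ$ contribute to $\mu^\vee$. They have $x=\e(k')q^k$ and $\tx=\e(k)\tq^{k'}$. Those in $\Sigma$ are not poles of $g$, so~\eqref{eq:lattice} gives
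\[
g(z)\frac{q^{k(2k+1)}}{(q)_{2k+1}}=\Psi(0)\,\e(k_0+k'_0)\frac{\tq^{k'(2k'+1)}}{(\tq)_{2k'+1}} .
\]
This vanishes unless $k\ge k_0$ and $k'\ge k_0'$. In that range, the first equation of~\eqref{eq:Hfe} shows that $H(z)h(x)$ does not depend on $k$. The second shows that, as a function of $\tx$, it solves~\eqref{eq:h} for $\tq$. Thus $\mu^\vee$ is the weight~\eqref{eq:mu} at $-1/\tau$ with base point $\e(z_0/\tau)$ and initial vector
\[
\kappa\,\e(k_0+k_0')\,H(z_0)p,\qquad \kappa=\Psi(0)\,\eta/\tilde\eta .
\]
Letting $z\to0$ in~\eqref{eq:prod} shows that $\kappa=1$ if $\Im\tau>0$ and $\kappa=\tau$ if $\Im\tau<0$. We now read off $H(z_0)p$ from~\eqref{eq:Huv}.

The base points $q^{-1/2},-1,-q^{-1/2}$ go to $-1,\tq^{-1/2},-\tq^{-1/2}$. The weights built from $u$ acquire the factor $\kappa\,\e(k_0+k'_0)$, with signs $-,-,+$. Since $\e(z_0^2/\tau)=q^{k_0^2}\tq^{-k_0'^2}\e(-2k_0k_0')$, those built from $v$ acquire the factor $\kappa\,\e(-2k_0k_0')$, with signs $+,+,-$.

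For $z_0=0$, put $\ve=2\pi{\rm i}z$, so that $\tx=e^{\ve/\tau}$. If $\Im\tau>0$, the initial vectors of $\mu^{(0)}$ and $\mu^{(1)}$ satisfy $H(0)p=\tilde p$ and $H(0)p=\tau^{-1}\tilde p$ respectively. If $\Im\tau<0$, equation~\eqref{eq:E2} gives $\e(z^2/\tau)\,e^{-2E_2(q)\ve^2}=e^{-2E_2(\tq)(\ve/\tau)^2}$, and so they satisfy $H(0)p=\tau^{-1}\tilde p$ and $H(0)p=\tau\tilde p$. After multiplication by $\kappa$, all these factors are the entries of $\bj_S(\tau)^{-1}$.
\end{proof}

\subsection{Transforming the functions at rationals}

\begin{Lemma}\label{lem:rational}
Equation~\eqref{eq:transform} also holds for $\tau=N/M$, where $N,M>0$ are coprime.
\end{Lemma}

\begin{proof}
First take one of the weights of Section~\ref{sec:roots}. By~\eqref{eq:fe},
\[
g(z)f(z,w)=\frac{\Psi(2z)\Psi(w)\Psi(z+w)}{\Psi(0)}\,\e\Bigl(-\frac{2z^2+zw}\tau\Bigr)\frac{\tx\ty\,(1-qx^2)}{xy\,(1-\tq\tx^2)} .
\]
At the point $(z,w)=(\xi_1/M,\xi_2/M)$, equations~\eqref{eq:rat} and~\eqref{eq:norm} therefore give
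\[
g(z)f(z,w)\,\omega(x,y)=\tau^{1/2}\,\e\Bigl(\frac V{MN}\Bigr)\,\tilde\omega(\tx,\ty).
\]
By~\eqref{eq:fe} and~\eqref{eq:omega}, both sides are unchanged when $z$ or $w$ is shifted by $\tau$, and they acquire the same non-zero factor under a shift by $1$. As $\BZ+\tau\BZ=\frac1M\BZ$, the identity holds whenever $x^M=X$ and $y^M=Y$. Now~\eqref{eq:inner} with $\nu=\omega(x,\cdot)$ gives $\mu^\vee=\tau^{1/2}\e(V/MN)\tilde\mu$. This is the claim, because $\lambda_S(\tau)=1/(MN)$.

It remains to treat the WRT invariant. Write $\tilde A(x)=\sum_i\tilde A_ix^i$. We claim that, for all $n$,
\[
\sum_i\tilde A_i\,\Omega^{(n+i)}(\tau)=\tq^n\,\Omega^{(n)}(\tau)+\tq\tbinom10(1,0,\dots,0).
\]
Applied to $\bz_m(\mu)$, this is the $n$-th moment of equation~\eqref{eq:E} for $\mu^\vee$, with the same defect as $\mu$. For $\tau\notin\BR$ it therefore holds on the columns of $\bZ(\tau)$ by Lemmas~\ref{lem:defect} and~\ref{lem:nonreal}, and these columns form a basis. By continuity it holds for real $\tau$ as well.

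At $\tau=N/M$, the function $\mu^{(0)\vee}$ comes from points $z\in\frac1M\BZ$. So it does not depend on $L'$ and is supported on $\{\tx^N=1\}$. A finitely supported function is determined by its moments, so the claim shows that $\mu^{(0)\vee}$ is a weight for $\tq$ with defect $1$. By the uniqueness in Proposition~\ref{prop:wrt}, it equals $\tilde\mu^{(0)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}

Each $Z_j$ is a combination of two moments, and the row of defects is fixed by $\bj_S$. So Proposition~\ref{prop:outer} and Lemmas~\ref{lem:nonreal} and~\ref{lem:rational} give a matrix $\Omega(\tau)$, holomorphic for $\Re\tau>0$ and with first row $(1,0,\dots,0)$, such that
\[
\Omega(\tau)\bZ(\tau)=\bZ(-1/\tau)\,\bj_S(\tau)^{-1}
\]
at all non-real and rational points of that half plane. By Lemma~\ref{lem:inv}, $\Omega_S$ is holomorphic off $\BR$. Hence it extends holomorphically to $\BC\smallsetminus\BR_{\le0}$, with the required values at positive rationals.

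For $\tau\notin\BR$, the formulae of Section~\ref{sec:qser} give $\overline{\bZ(-\bar\tau)}=\bZ(\tau)$. As $\Pi(S)$ is a real involution, it follows that $\overline{\Omega_S(1/\bar\tau)}\,\Omega_S(\tau)=I$. This persists on $\BR_{>0}$ by continuity, so the extension is invertible.

Off the real line, $\tau\mapsto\tau+1$ exchanges the base points $\pm q^{-1/2}$ and multiplies $q^{-k^2}$ by $-{\rm i}$ for $k\in\frac12+\BZ$. At rationals it changes nothing. So $\bZ(\tau+1)=\bZ(\tau)\bj_T(\tau)$, that is, $\Omega_T=I$.

For general $\gamma$ we use the relation $\Omega_{\gamma\gamma'}(\tau)=\Omega_\gamma(\gamma'\tau)\Omega_{\gamma'}(\tau)$. There is nothing to prove if $c=0$. If $c>0$, write $\gamma=\gamma'ST^n$ with $n=\lceil d/c\rceil$, so that
\[
\Omega_\gamma(\tau)=\Omega_{\gamma'}(\tau')\,\Omega_S(\tau+n),\qquad \tau'=-1/(\tau+n).
\]
The bottom row of $\gamma'$ is $(c',d')=(nc-d,c)$, and $0\le c'<c$. If $\tau$ is real and $c\tau+d>0$, then $\tau+n>0$ and $c'\tau'+d'=(c\tau+d)/(\tau+n)>0$. The theorem for $c>0$ follows by induction on $c$, since $c'=0$ forces $\gamma'$ to be a power of $T$. For $c<0$, use $\Omega_\gamma(\tau)=\Omega_{\gamma^{-1}}(\gamma\tau)^{-1}$. \qed

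\appendix
\section{The Faddeev quantum dilogarithm}\label{app}

Let $\Phi_{\mathsf b}$ be Faddeev's function~\cite{Faddeev} with $\mathsf b=\sqrt\tau$, and put
\[
\Psi(z)=\Phi_{\mathsf b}\Bigl({\rm i}\mathsf b^{-1}\bigl(z+\tfrac{\tau-1}2\bigr)\Bigr)^{-1}.
\]
We recall its standard properties; see~\cite[Appendix~A]{AK}. It is meromorphic in $(z,\tau)\in\BC\times(\BC\smallsetminus\BR_{\le0})$, with poles at $-\tau-\BZ_{\ge0}-\tau\BZ_{\ge0}$ and zeros at $1+\BZ_{\ge0}+\tau\BZ_{\ge0}$. With $x=\e(z)$ and $\tx=\e(z/\tau)$, it satisfies
\begin{gather}
\Psi(z)=(1-x)\Psi(z-\tau),\qquad \Psi(z+1)=(1-\tx)\Psi(z),\label{eq:fe}\\
\Psi(z)\ang x_q=\ang\tx_{\tq}\qquad\text{for }\tau\notin\BR.\label{eq:prod}
\end{gather}
In the coordinates of Section~\ref{sec:shift}, on any vertical strip and at a fixed distance from the poles,
\begin{equation}\label{eq:bound}
|\Psi(z)|\le K\quad\text{if }\sigma(z)\ge0,\qquad
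|\Psi(z)|\le K\Bigl|\e\Bigl(\tfrac1{2\tau}\bigl(z+\tfrac{\tau-1}2\bigr)^2\Bigr)\Bigr|\quad\text{if }\sigma(z)\le0,
\end{equation}
locally uniformly in $\tau$. For $\tau>0$ and $-\tau<\Re z<1$,
\begin{equation}\label{eq:int}
\log\Psi(z)=\int\frac{\e(zt)}{(1-\e(t))(1-\e(-\tau t))}\frac{{\rm d}t}t ,
\end{equation}
where the path runs down the imaginary axis and passes to the right of $0$.

We need two consequences. First, let $\tau\notin\BR$ and $j,j'\in\BZ$. If $j\tau-j'$ is not a pole, then
\begin{equation}\label{eq:lattice}
\frac{\Psi(j\tau-j')}{(q)_j}=\frac{\Psi(0)}{(\tq)_{j'}} .
\end{equation}
For $j,j'\ge0$ this follows from~\eqref{eq:fe}, and for $j'<0$ both sides vanish.

Second, let $\tau=N/M$ with $N,M>0$ coprime. In the notation of~\eqref{eq:cyc},
\begin{equation}\label{eq:rat}
\Psi(\xi/M)=\e\Bigl(\frac{\mathcal R(\xi)}{MN}\Bigr)\frac{[\xi]_{\tq}}{[\xi]_q},\qquad \Psi(0)=\e\Bigl(-\frac1{24MN}\Bigr)\frac{\tilde\eta}\eta .
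\end{equation}
This is the evaluation of Garoufalidis--Kashaev~\cite[Theorem~1.9]{GK:rat}, and we derive it in our normalisation. Take $z=\xi/M$ with $\Im\xi>0$ and close the path in~\eqref{eq:int} to the right. The simple poles give the two sums, and the double poles at $t\in M\BZ_{>0}$ give the last two terms, in
\[
\log\Psi(z)=\sum_{n\geq1,\,N\nmid n}\frac{\tx^n}{n(1-\tq^{-n})}-\sum_{n\geq1,\,M\nmid n}\frac{x^n}{n(1-q^{-n})}+\Bigl(\frac1{2M}-\frac1{2N}\Bigr)\log(1-\e(\xi))+\frac{2\pi{\rm i}\,\mathcal R(\xi)}{MN}.
\]
Since $\sum_{j=1}^Mjq^{jn}=M/(1-q^{-n})$ for $M\nmid n$, expanding the logarithms in~\eqref{eq:cyc} gives
\[
\log[\xi]_q=\sum_{n\geq1,\,M\nmid n}\frac{x^n}{n(1-q^{-n})}-\frac1{2M}\log(1-\e(\xi)).
\]
This proves the first formula in~\eqref{eq:rat}, which then holds on the cut plane by analytic continuation. The second is its limit as $\xi\to0$, because $\mathcal R(0)=-1/24$ and $[\xi]_q\sim(-2\pi{\rm i}\xi)^{-1/2}\eta$.

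\end{document}
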